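\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Exact envelope for the resonance of nanoscale magnets
in an alternating field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slow oscillation of a nanoscale magnet in a sinusoidal field is usually
described by approximate Landau-Zener-St\"uckelberg transfer matrices.
We prove that the envelope they predict for a tunneling doublet is an exact
upper bound at every amplitude and frequency, and that it determines the
tunneling gap with a rigorous error bar. The bound comes from an identity
between real-time and imaginary-time evolution which holds for any number of
levels. It limits the rate of magnetization reversal of an arbitrary magnet,
and gives an explicit limit for a doublet coupled to a spin bath.
\end{abstract}
\maketitle

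Tunneling of the magnetization in nanoscale magnets is observed by sweeping a
field through an avoided level crossing \cite{steps}, and the
Landau-Zener-St\"uckelberg (LZS) formula \cite{LZS} turns such a sweep into a
measurement of the tunneling gap $\Delta$ \cite{WS}.
Miyashita, Saito and De Raedt (MSD) \cite{MSD} found that in a field
$H_0\cos\omega t$ the magnetization oscillates with a slow frequency $\Omega$.
Keeping two levels with magnetizations $\pm M_0$ and treating each crossing as
an isolated linear sweep, they obtained a relation equivalent to ($\hbar=1$)
\begin{equation}
\sin\frac{\pi\Omega}{2\omega}\simeq\sqrt{p_{\rm LZS}}\,|\sin\varphi|,\qquad
p_{\rm LZS}=1-\exp\Big(-\frac{\pi\Delta^2}{2\omega A}\Big),\qquad A=2M_0H_0,
\label{msd}
\end{equation}
with an undetermined phase $\varphi$. They proposed to read $\Delta$ from the
envelope of $\Omega(H_0)$.

Transfer matrices of this kind \cite{Kayanuma} are now the standard description
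of LZS interferometry, and the phase is known asymptotically \cite{reviews}.
Their justification rests on limits of slow or strong driving
\cite{Dykhne,rigorous}. The two-level quasienergy also has exact
representations by Heun functions \cite{Heun} and by Borel-summed WKB series
\cite{WKB}. For many levels, exact transition formulas are known for a single
linear sweep of infinite duration: the Brundobler-Elser formula
\cite{BE,Shytov}, its extension to determinants \cite{SLC}, and results for a
doublet in an environment \cite{bath}. We know of no earlier proof that the
envelope of Eq.~(\ref{msd}) is a bound, and of no counterpart of the
determinant formula for an alternating field.

In this letter we obtain both. We consider
\begin{equation}
{\cal H}(t)=K-H_0\cos(\omega t)\,M,\qquad H_0,\ \omega>0,
\label{model}
\end{equation}
where $K$ and $M$ are arbitrary Hermitian $N\times N$ matrices. The Ising model
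of MSD is $K=-J\sum\sigma^z_i\sigma^z_j-\Gamma\sum\sigma^x_i$,
$M=\sum\sigma^z_i$. We write $U(t)$ for the evolution from $0$ to $t$, and
$\tau=\pi/\omega$ for the half period. Let $P$ project on all eigenvectors of
$M$ with eigenvalue above a chosen threshold, and let $k$ be its rank,
$0<k<N$. For the two static Hamiltonians ${\cal H}_\pm(h)=\pm K-hM$ we define
\begin{align}
R_\pm(h)&=\Tr P{\cal H}_\pm(h)
-\big[\text{sum of the $k$ lowest levels of }{\cal H}_\pm(h)\big],
\label{R}\\
S&=\int_{-\infty}^{\infty}
\big[R_+(H_0\cosh\omega s)+R_-(H_0\cosh\omega s)\big]\,ds .
\label{S}
\end{align}
Here $R_\pm\ge0$ by the variational principle, and $R_\pm=O(1/h)$ at large $h$
by perturbation theory, so $S$ is finite.

The states between which the transfer matrix becomes exact are prepared in
imaginary time. Let $G_\pm(s,s_0)$ be the propagator of
\begin{equation}
\frac{df}{ds}=-{\cal H}_\pm(H_0\cosh\omega s)\,f,
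\label{imag}
\end{equation}
and let $W_\pm$ be the limit of the subspace $G_\pm(0,s_0)\,{\rm Ran}P$ as
$s_0\to-\infty$. These are dressed versions of the highly magnetized states,
$W_+$ at the maxima of the field and $W_-$ at its minima. We shall show that
the limits exist and that, for orthonormal bases $w^\pm_i$ of $W_\pm$ and all
values of the parameters,
\begin{equation}
\big|\det\langle w^-_i|U(t)|w^+_j\rangle\big|^2=\frac1{Z_+Z_-}\ \ge\ e^{-S},
\qquad t=\pm\tau .
\label{main}
\end{equation}
The numbers $Z_\pm$ are partition functions of Eq.~(\ref{imag}), defined below.
From Eq.~(\ref{main}) we derive a bound on the reversal of any magnet,
Eq.~(\ref{envelope}), and an explicit form of it for a doublet in a spin bath,
Eq.~(\ref{bathbound}). For the isolated doublet we obtain an exact version of
Eq.~(\ref{msd}), Eqs.~(\ref{exact}), (\ref{twosided}) and (\ref{phase}), and
from it the gap estimate (\ref{gap}).

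We first prove Eq.~(\ref{main}) for $k=1$. Let $e$ be the normalized top
eigenvector of $M$. We subtract constants from $K$ and $M$ so that $Me=0$ and
$\langle e|K|e\rangle=0$. This changes $U$ by a phase and leaves $R_\pm$ and
$W_\pm$ unchanged. Write $\psi=\psi_1e+\psi_\perp$ and $v=Ke$, let $K_\perp$
and $M_\perp$ be the blocks orthogonal to $e$, and put
$\Lambda=-H_0M_\perp/2\omega$, a positive definite matrix. In the variable
$z=e^{-i\omega t}$ the Schr\"odinger equation reads
\begin{equation}
\frac{d\psi_1}{dz}=\frac{v^\dagger\psi_\perp}{\omega z},\qquad
\frac{d\psi_\perp}{dz}=\Lambda\psi_\perp+F(z),\qquad
F=\frac{v\psi_1+K_\perp\psi_\perp}{\omega z}+\frac{\Lambda\psi_\perp}{z^2}.
\end{equation}
As usual at an irregular singular point \cite{Wasow}, we select a solution by
the integral equations
\begin{equation}
\psi_1(z)=1-\int_0^\infty\frac{v^\dagger\psi_\perp(z+x)}{\omega(z+x)}\,dx,
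\qquad
\psi_\perp(z)=-\int_0^\infty e^{-\Lambda x}F(z+x)\,dx .
\label{volterra}
\end{equation}
Consider functions continuous on ${\rm Re}\,z\ge0$, $|z|\ge z_0$ and analytic
inside, with the norm $\sup(|\psi_1|+|z|^{1/2}\|\psi_\perp\|)$. In this region
$|z+x|^2\ge|z|^2+x^2$. For a function of unit norm the first integral is
therefore $O(|z|^{-1/2})$ and the second is $O(|z|^{-1})$. Thus
Eq.~(\ref{volterra}) is a contraction for large $z_0$, and its solution tends
to $e$ as $|z|\to\infty$. The estimates are locally uniform in $K$, $H_0$ and
$\omega$, so the solution is continuous in these parameters. Since
${\cal H}(t)$ is entire, it extends to an entire solution $\psi_+(t)$. Let
$\psi_-(t)$ be constructed in the same way with $K$ replaced by $-K$. Then
\begin{equation}
\psi_\pm(t)\to e\qquad\text{as }{\rm Im}\,t\to+\infty,\quad
|{\rm Re}\,t|\le\tau/2 .
\label{limit}
\end{equation}

We now compare the two solutions at complex times, an idea used for the linear
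sweep in Ref.~\cite{Shytov}. On the line $t=\tau/2+iy$ the field is purely
imaginary, and
\begin{equation}
\partial_y\psi_\pm=\big(\pm K+iH_0\sinh(\omega y)M\big)\psi_\pm .
\end{equation}
Hence $\langle\psi_-|\psi_+\rangle$ is independent of $y$, and by
Eq.~(\ref{limit}) it equals $1$. For real $t$, both $\psi_+(t)$ and
$\psi_-(\tau-t)$ solve the Schr\"odinger equation of ${\cal H}(t)$, so their
overlap is constant. We have just found its value at $t=\tau/2$. The same
argument applies with $-\tau$ in place of $\tau$, and therefore
\begin{equation}
\langle\psi_-(0)|U(\pm\tau)|\psi_+(0)\rangle=1 .
\label{one}
\end{equation}
This is the equality in Eq.~(\ref{main}), with $Z_\pm=\|\psi_\pm(0)\|^2$.

For the inequality, note that $f_\pm(s)=\psi_\pm(-is)$ solves Eq.~(\ref{imag})
and tends to $e$ as $s\to-\infty$. After our subtraction the lowest level of
${\cal H}_\pm$ is $-R_\pm$. Every nonzero solution of Eq.~(\ref{imag}) thus
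obeys $d\ln\|f\|^2/ds\le2R_\pm$, which gives
\begin{equation}
\ln Z_\pm\le2\int_{-\infty}^0R_\pm\,ds,\qquad \ln(Z_+Z_-)\le S .
\end{equation}
The same estimate bounds $G_\pm(0,s_0)$ uniformly in $s_0$. Hence
$G_\pm(0,s_0)e-\psi_\pm(0)=G_\pm(0,s_0)[e-f_\pm(s_0)]\to0$, so $W_\pm$ exists
and is spanned by $\psi_\pm(0)$.

For general $k$ we fill the $N$ levels with $k$ free fermions, as in
Ref.~\cite{SLC}. The top eigenvector of $M$ is then the Slater determinant of
${\rm Ran}P$, and it is nondegenerate. Its mean energy is
$\Tr P{\cal H}_\pm$, and the ground-state energy is the sum in Eq.~(\ref{R}).
The case $k=1$ applies to this system. The vectors $\psi_\pm(0)$ are nonzero
limits of Slater determinants, so they are themselves Slater determinants, of
the subspaces $W_\pm$. The overlap of two normalized Slater determinants is the
determinant of the one-particle overlaps. This proves Eq.~(\ref{main}).

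The exponent $S$ is optimal. To see this we use an elementary comparison.
Suppose that a continuous $\rho(s)\ge0$ starts from zero and that its upper
right derivative obeys
\begin{equation}
\dot\rho\le-\gamma\rho+\nu(1+\rho^2),\qquad
\gamma>0,\quad 2\nu\le\kappa\gamma,
\label{riccati}
\end{equation}
with a constant $\kappa<1$. Then
$\rho\le\tan(\frac12\arcsin\kappa)\le\kappa$, because the right-hand side is
negative just above $\tan(\frac12\arcsin\kappa)$.

Assume that the $k$-th and $(k+1)$-th levels of ${\cal H}_\pm(h)$ are distinct
for all $h\ge H_0$. For either sign let $u(h)$ be the $k$-fermion ground state,
with $\langle u|\partial_hu\rangle=0$, and let $\gamma(h)$ be the gap above it.
Then $\gamma\ge{\rm const}\cdot h$ and $\|\partial_hu\|=O(h^{-2})$. Along
$h=H_0\cosh\omega s$ it follows that $\|\dot u\|\le C\omega\gamma$, where $C$
and $\int\|\dot u\|ds$ are finite and independent of $\omega$. Decomposing
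$f_\pm=cu+f_\perp$ with $f_\perp\perp u$, we have
\begin{equation}
\dot c=R_\pm c+\langle\dot u|f_\perp\rangle,\qquad
\frac{d}{ds}\|f_\perp\|\le(R_\pm-\gamma)\|f_\perp\|+|c|\,\|\dot u\| .
\end{equation}
So $\rho=\|f_\perp\|/|c|$ satisfies Eq.~(\ref{riccati}) with $\nu=\|\dot u\|$,
and $\rho\le2C\omega$ for small $\omega$. Integrating
$d\ln|c|/ds\ge R_\pm-\rho\|\dot u\|$ from $|c(-\infty)|=1$ gives
\begin{equation}
\frac1{Z_+Z_-}=e^{-S}\,[1+O(\omega)]\qquad(\omega\to0).
\label{sharp}
\end{equation}
For the Ising model with $L$ spins, $\Gamma\ne0$ and $k=1$, the assumption
holds by the Perron-Frobenius theorem. In that case
$R_++R_-=-E_{\rm F}(h)-E_{\rm AF}(h)-2Lh$, where $E_{\rm F}$ and $E_{\rm AF}$
are the ground-state energies for the couplings $J$ and $-J$.

We turn to the motion over many periods. Let $k\le N/2$, let $P_\pm$ project on
$W_\pm$, and start from the density matrix $P_+/k$. Let $x_n$ be the
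probability of finding the magnet at $t_n=n\tau$ in $W_+$ for even $n$, and in
$W_-$ for odd $n$. Put $m_n=(Nx_n-k)/(N-k)$. For two wells of equal dimension,
$m_n=2x_n-1$ is the difference of their dressed populations. Define
$0\le\Omega_{\max}<\omega$ by
\begin{equation}
\sin^2\frac{\pi\Omega_{\max}}{2\omega}
=\frac{N}{2(N-k)}\big(1-e^{-S/k}\big).
\label{omax}
\end{equation}
Then every magnet of the form (\ref{model}) obeys
\begin{equation}
m_n\ge\cos(\Omega_{\max}t_n)\qquad\text{for }\ \Omega_{\max}t_n\le\pi .
\label{envelope}
\end{equation}
Indeed, $x_1$ is the mean of the squared singular values of the matrix in
Eq.~(\ref{main}). It is at least their geometric mean, so $x_1\ge e^{-S/k}$,
that is, $m_1\ge\cos(\Omega_{\max}\tau)$. Now we add angles, as in the
Mandelstam-Tamm bound \cite{MT}. The matrices
$\Sigma_\pm=(NP_\pm-k)/\sqrt{k(N-k)}$ are unit vectors for the inner product
$\Tr(\Sigma\Sigma')/N$, and $m_n$ is the cosine of the angle between
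$U(t_n)\Sigma_+U(t_n)^\dagger$ and the appropriate $\Sigma_\pm$. The first half
period carries $\Sigma_+$ to within an angle $\Omega_{\max}\tau$ of $\Sigma_-$.
The second half period is $U(-\tau)^\dagger$, and by Eq.~(\ref{main}) it
carries $\Sigma_-$ to within the same angle of $\Sigma_+$. Unitary evolution
preserves angles, so the triangle inequality proves Eq.~(\ref{envelope}).

The bound becomes explicit when the field only distinguishes the two wells,
$M=M_0(2P-1)$ with $k=N/2$. Diagonalize $K$ within each well, with levels $E_i$
in ${\rm Ran}P$ and $E'_j$ in its complement, and let $V_{ji}$ be the tunneling
elements between them. Put $\delta_{ji}=E'_j-E_i$ and assume
$w=\max|\delta_{ji}|<A$. For $h\ge H_0$ a shift of the energy then makes the
diagonal blocks of ${\cal H}_\pm(h)$ satisfy $Y_1\le0\le Y_2$. Let $Q$ project
on the $k$ lowest levels, with blocks $Q_{11}$, $Q_{22}$ and $Q_{21}=q$. From
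$Q^2=Q$ we have $q^\dagger q\le1-Q_{11}$ and $qq^\dagger\le Q_{22}$,
inequalities familiar from Hartree-Fock theory \cite{BBHS}. Therefore
\begin{align}
R_\pm&=\Tr(1-Q_{11})Y_1-\Tr Q_{22}Y_2\mp2{\rm Re}\Tr V^\dagger q\nonumber\\
&\le\sum_{ij}\big[2|V_{ji}||q_{ji}|-(2M_0h\pm\delta_{ji})|q_{ji}|^2\big]
\le\sum_{ij}\frac{|V_{ji}|^2}{2M_0h\pm\delta_{ji}} .
\end{align}
Adding the two signs and integrating in the variable $\sinh\omega s$, we find
\begin{equation}
S\le\sum_{ij}\frac{2\pi|V_{ji}|^2}{\omega\sqrt{A^2-\delta_{ji}^2}} .
\label{sumLZ}
\end{equation}
Each term is the LZS exponent of one pair of levels at the speed with which
that pair crosses. The crossings may overlap arbitrarily.

As an application, take a doublet coupled to nuclear spins,
$K=-\frac12\Delta\sigma^x+\sigma^zB+K_b$ and $M=M_0\sigma^z$, where $B$ and
$K_b$ are Hermitian bath operators which need not commute. Here
$\sum|V_{ji}|^2=k\Delta^2/4$. Since $\cos^2\theta\le e^{-\theta^2}$ on
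$[0,\pi/2]$, Eqs.~(\ref{omax}) and (\ref{sumLZ}) give
\begin{equation}
\Omega_{\max}\le\frac{2\omega}{\pi}\sqrt{\frac Sk}\le
\Omega_b\equiv\Delta\Big(\frac{2\omega}{\pi\sqrt{A^2-w^2}}\Big)^{1/2}.
\label{ob}
\end{equation}
If $\Delta<A-w$, the dressing can also be removed. Write the subspace
$G_\pm(s,s_0){\rm Ran}P$ as the graph of a matrix $r(s)$ over ${\rm Ran}P$.
Then $r(s_0)=0$ and $\dot r=rY_1-Y_2r\mp(V-rV^\dagger r)$. The operator norm
$\|r\|$ obeys Eq.~(\ref{riccati}) with $\gamma=A-w$ and $\nu=\Delta/2$, so
$\|r\|\le\tan(\theta_0/2)$, where $\sin\theta_0=\Delta/(A-w)$. All principal
angles between $W_\pm$ and ${\rm Ran}P$ are thus at most $\theta_0/2$, and
$\Sigma_\pm$ lies within an angle $\theta_0$ of $\sigma^z$. If the doublet
starts in the up state and the bath is completely mixed, then
$\langle\sigma^z(t)\rangle=\Tr[\sigma^zU(t)\sigma^zU(t)^\dagger]/N$, and the
triangle inequality yields
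\begin{equation}
\langle\sigma^z(t_n)\rangle\ge\cos(\Omega_bt_n+2\theta_0)\qquad
\text{for }\ \Omega_bt_n+2\theta_0\le\pi .
\label{bathbound}
\end{equation}
The bath enters only through $w$. An observed loss of magnetization therefore
gives a lower bound on $\Delta$ without a model of the bath dynamics.

Next we treat the isolated doublet behind Eq.~(\ref{msd}),
\begin{equation}
{\cal H}(t)=-\tfrac12\big(\Delta\sigma^x+A\cos(\omega t)\,\sigma^z\big),
\qquad\Delta>0 .
\label{two}
\end{equation}
Here $\psi_-=\sigma^z\psi_+$, so $Z_+=Z_-\equiv Z$, and the unit vector
$g=\psi_+(0)/\sqrt Z$ is real. The phase removed from $U$ by subtracting $M_0$
from $M$ equals $1$ at $t=\tau$. Put $X=\sigma^xU(\tau)$. Because
${\cal H}(t+\tau)=\sigma^x{\cal H}(t)\sigma^x$, one period of evolution is
$X^2$. Equation~(\ref{one}) says that
$\langle\sigma^x\sigma^zg|X|g\rangle=1/Z$. Since $X$ is unitary with
determinant $-1$, its form in the orthonormal basis $g$, $\sigma^x\sigma^zg$ is
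\begin{equation}
X=\begin{pmatrix}\sqrt p\,e^{i\varphi}&\sqrt{1-p}\\
\sqrt{1-p}&-\sqrt p\,e^{-i\varphi}\end{pmatrix},\qquad p=1-Z^{-2}.
\label{X}
\end{equation}
Its eigenvalues are $e^{i\xi}$ and $-e^{-i\xi}$, where
$\sin\xi=\sqrt p\sin\varphi$ and $|\xi|<\pi/2$. Those of $X^2$ are
$e^{\pm i\pi\Omega/\omega}$ with $\Omega=2\omega|\xi|/\pi$, which is the
frequency studied by MSD. Thus, without approximation,
\begin{equation}
\sin\frac{\pi\Omega}{2\omega}=\sqrt p\,|\sin\varphi| .
\label{exact}
\end{equation}
With $E=A\cosh\omega s$ and $\varepsilon=\sqrt{\Delta^2+E^2}$, Eq.~(\ref{S})
becomes $S=\int(\varepsilon-E)ds=\int\Delta^2ds/(\varepsilon+E)$. The bounds
$2E<\varepsilon+E\le2\sqrt{A^2+\Delta^2}\cosh\omega s$ give
\begin{equation}
\frac{\pi\Delta^2}{2\omega\sqrt{A^2+\Delta^2}}\le S
<\frac{\pi\Delta^2}{2\omega A},
\label{Sbounds}
\end{equation}
and so, for all $\Delta$, $A$ and $\omega$,
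\begin{equation}
\sin^2\frac{\pi\Omega}{2\omega}\le1-e^{-S}<p_{\rm LZS}.
\label{twoenv}
\end{equation}

At first order in $\Delta$ one has $\Omega=\Delta|J_0(A/\omega)|$
\cite{Bessel}, and Eq.~(\ref{twoenv}) reduces to the classical inequality
$|J_0(x)|\le\sqrt{2/\pi x}$. For slow driving it is natural to rewrite $S$.
Cauchy's theorem for $\sqrt{\Delta^2+A^2\cos^2\omega t}-A\cos\omega t$ on the
half strip $0<{\rm Re}\,t<\tau/2$, ${\rm Im}\,t>0$ gives
$S=(2/\omega)\int_0^{y_0}\sqrt{\Delta^2-A^2\sinh^2y}\,dy$ with
$\sinh y_0=\Delta/A$. This is Dykhne's exponent \cite{Dykhne}. His asymptotic
transition probability $e^{-S}$ is therefore a lower bound on $1-p$ at every
frequency.

We now bound $p$ from the other side. Write
$f_+=\|f_+\|(\cos\frac b2,\sin\frac b2)$, $\tan\beta=\Delta/E$ and
$\vartheta=\beta-b$. Equation~(\ref{imag}) becomes
\begin{equation}
\dot b=\varepsilon\sin\vartheta,\qquad
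\frac{d}{ds}\ln\|f_+\|^2=\varepsilon\cos\vartheta-E .
\end{equation}
For $s\le0$ the angle $\beta$ increases. A solution started from $b(s_0)=0$
thus stays in $0\le b\le\beta$, and so does the limit $f_+$. Moreover $b(0)>0$,
since $\dot b\ge0$ and $b\equiv0$ is not a solution. We have $\ln Z=S/2-D$ with
$D=\int_{-\infty}^0\varepsilon(1-\cos\vartheta)ds$. Using
$\varepsilon\sin\vartheta=\dot\beta-\dot\vartheta$ and then the Schwarz
inequality,
\begin{equation}
D=\int_{-\infty}^0\dot\beta\tan\frac\vartheta2\,ds
+2\ln\cos\frac{\vartheta(0)}2
\le\Big[D\int_{-\infty}^0
\frac{\dot\beta^2\,ds}{\varepsilon(1+\cos\vartheta)}\Big]^{1/2}.
\end{equation}
As $\varepsilon\cos\vartheta\ge E$, this gives
$D\le\int_{-\infty}^0\dot\beta^2ds/(\varepsilon+E)$. Now
\begin{equation}
\dot\beta^2=\frac{\omega^2\Delta^2A^2\sinh^2\omega s}
{(A^2+\Delta^2+A^2\sinh^2\omega s)^2}\le\eta\Delta^2,\qquad
\eta=\frac{\omega^2}{4(A^2+\Delta^2)},
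\end{equation}
so $D\le\eta S/2$. Also $\dot\beta\le\omega\sin\beta\cos\beta$ and
$\varepsilon+E=\Delta\cot(\beta/2)$, so
$D\le(\omega/\Delta)\int_0^{\pi/2}(1-\cos\beta)\cos\beta\,d\beta
<\omega/4\Delta$. Together these give
\begin{equation}
S-\min\Big(\eta S,\frac{\omega}{2\Delta}\Big)\le-\ln(1-p)\le S .
\label{twosided}
\end{equation}

It remains to locate the points where $|\sin\varphi|=1$. We show that, with a
continuous choice of branch,
\begin{equation}
|\varphi-\Phi|<\frac\pi2,\qquad
\Phi=\int_0^{\tau/2}\sqrt{\Delta^2+A^2\cos^2\omega t}\;dt .
\label{phase}
\end{equation}
The Hamiltonian (\ref{two}) is real and symmetric, and
${\cal H}(\tau-t)=\sigma^x{\cal H}(t)\sigma^x$. Hence
$X=U(\tau/2)^T\sigma^xU(\tau/2)$. For $0\le t\le\tau/2$ define $\varepsilon$
and $\beta$ as above, but with $E=A\cos\omega t$. Then $\beta$ increases from
$\beta_0=\arctan(\Delta/A)$ to $\pi/2$. Write
\begin{equation}
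U(t)g=e^{-i\beta\sigma^y/2}
\exp\Big(\frac i2\sigma^z\int_0^t\varepsilon\,dt'\Big)\,\chi(t).
\end{equation}
The unit vector $\chi$ starts at spherical distance $[\beta_0-b(0)]/2$ from
$(1,0)$ and moves with speed $\frac12d\beta/dt$. Bounding its displacement by
the length of its path, as in Ref.~\cite{HK}, we get
${\rm Re}\,\chi_1\ge\cos[\pi/4-b(0)/2]$ at $t=\tau/2$. At that time
$\sqrt p\,e^{i\varphi}=g^TXg=e^{i\Phi}\chi_1^2-e^{-i\Phi}\chi_2^2$, so
\begin{equation}
\sqrt p\cos(\varphi-\Phi)\ge{\rm Re}(\chi_1^2)-|\chi_2|^2
=2({\rm Re}\,\chi_1)^2-1\ge\sin b(0)>0 .
\end{equation}
Since $g$ is continuous in the parameters, this proves Eq.~(\ref{phase}).
Consequently, whenever a scan of $H_0$ or $\omega$ takes $\Phi$ from $n\pi$ to
$(n+1)\pi$, the phase $\varphi$ passes through $(n+\frac12)\pi$. There $\Omega$
touches its exact envelope $(2\omega/\pi)\arcsin\sqrt p$.

This gives the method of MSD an error bar. From an observed $\Omega$ form
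\begin{equation}
\Delta_{\rm est}^2=-\frac{2\omega A}{\pi}\ln\cos^2\frac{\pi\Omega}{2\omega}.
\end{equation}
By Eq.~(\ref{twoenv}), every single observation obeys
$\Delta_{\rm est}<\Delta$. At a touching point, Eqs.~(\ref{Sbounds}) and
(\ref{twosided}) give
$\Delta_{\rm est}^2\ge(1-\eta)\Delta^2A/\sqrt{A^2+\Delta^2}$. For any scan of
the amplitude over $A\ge A_1$ in which $\Phi$ covers an interval
$[n\pi,(n+1)\pi]$, it follows that
\begin{equation}
1-\frac{\omega^2+2\Delta^2}{4A_1^2}\le
\frac{\max\Delta_{\rm est}^2}{\Delta^2}<1 .
\label{gap}
\end{equation}
Letting $A_1\to\infty$ shows that the constant $\pi/2$ in the exponent of
$p_{\rm LZS}$ cannot be lowered in Eq.~(\ref{twoenv}). As an example, take the
values $\Delta=0.0355$, $M_0=4$ and $\omega=0.2$ of MSD. Since
$A/\omega\le\Phi\le(A+\pi\Delta/2)/\omega$, the scan $0.2\le H_0\le0.32$ covers
$3\pi\le\Phi\le4\pi$. Within the model (\ref{two}) it fixes $\Delta$ to better
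than $0.3\%$.

Two limits of these results should be stated. First, Eqs.~(\ref{main}) and
(\ref{envelope}) hold for the whole magnet, but in a weak field its exponent
$S$ is dominated by ordinary spin flips and does not reveal the small gap. The
statements about $\Delta$ refer to the projection on the lowest doublet, which
MSD also use, and we have not estimated the error of that projection.

Second, the exact inequality depends on the waveform. Replace $A\cos\omega t$
by a zigzag of slope $\pm\lambda$, and put $x=\lambda\tau^2/8$. To first order
in $\Delta$,
\begin{equation}
\sin\xi=\frac\Delta2\int_{-\tau/2}^{\tau/2}
\cos\Big(x-\frac{\lambda t^2}2\Big)dt
=\sqrt{\frac{\pi\Delta^2}{2\lambda}}\,
\Big[\cos\Big(x-\frac\pi4\Big)
-\int_0^\infty\frac{\cos y\,dy}{\sqrt{\pi(x+y)}}\Big].
\end{equation}
The prefactor is the LZS amplitude. The last integral is positive, being the
cosine transform of a convex function decreasing to zero. At $x=5\pi/4$ and
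small $\Delta$ the zigzag therefore exceeds the LZS envelope. With a sinusoidal
field this never happens, so each measured frequency of the doublet certifies a
lower bound on its tunneling gap.

\end{document}
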